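\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{pf}[1][Proof]{\par\vspace{0.2cm}\noindent{\bf #1:}\,}{\hfill$\Box$\par\vspace{0.2cm}}

\title{Balanced digits minimize carries in every base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Shao and Soundararajan conjectured that among all choices of
digits in base $b$, the balanced ones make a carry least likely in
addition modulo $b^2$. This was known when $b$ is a prime power. We prove
it for every $b$, extend it to any number of summands, and determine all
the optimal choices of digits. We also obtain a bound for coset
representatives of a normal subgroup of finite index in an arbitrary
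group. The main tool is a version of Pollard's inequality that holds in
all groups.
\vspace{0.1cm}

\noindent
AMS Subject Classification: 11P70, 11B30, 20D60
\vspace{0.1cm}

\noindent
Keywords: carry, modular addition, Pollard's theorem
\end{abstract}

\section{The problem and results}

Fix a base $b\ge 2$. A {\em digit set} is a subset of $\Z_{b^2}$ with
exactly one element in each residue class modulo $b$. Adding two members
of a digit set $A$ produces a {\em carry} if their sum is not in $A$. With
the usual digits this happens for $\binom b2$ of the $b^2$ ordered pairs,
whereas the {\em balanced digits}, the integers in $(-b/2,b/2]$, produce
only $\lfloor b^2/4\rfloor$ carries. Diaconis, Shao and Soundararajan
conjectured, for odd $b$, that no digit set does better (see \cite{Al}).
The case of a prime base was settled by Alon \cite{Al} and independently
in \cite{DSS}, and Monopoli extended it as follows.

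\begin{theo}[\cite{Mo}]
\label{t11}
If $b$ is a prime power, then every digit set produces at least
$\lfloor b^2/4\rfloor$ carries.
\end{theo}

Monopoli also found the extremal sets for these bases. For a general base,
the probability of a carry was known to be at least $2/9$ \cite{DSS}, and
at least $1/4-O(p^{-\alpha})$, where $p^\alpha$ is the largest prime power
dividing $b$ \cite{Mo}. We prove the conjecture in full.

\begin{theo}
\label{t12}
For every $b\ge2$, every digit set produces at least
$\lfloor b^2/4\rfloor$ carries. Equality holds if and only if the set is
obtained by multiplying the balanced digits by a unit of $\Z_{b^2}$.
\end{theo}

The next theorem allows any number of summands, and separate digits for
each summand and for the result. For prime $b$, the optimality of these
digit sets is due to Alon \cite{Al}.

\begin{theo}
\label{t13}
Let $b,k\ge2$. As $A_0,A_1,\ldots,A_k$ range over all digit sets, the
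number of $(a_1,\ldots,a_k)\in A_1\times\cdots\times A_k$ with
$a_1+\cdots+a_k\in A_0$ is maximized exactly when
$$
A_i=c_i+d\cdot\{0,1,\ldots,b-1\}\quad(0\le i\le k),\qquad
c_0=c_1+\cdots+c_k+ds,
$$
where $d$ is a unit of $\Z_{b^2}$ and $s$ is $(k-1)(b-1)/2$ rounded up or
down. In particular, for odd $b$ the balanced digits are optimal for every
$k$.
\end{theo}

The problem makes sense for coset representatives in any group. It is shown
in \cite{DSS} that the probability of a carry is then at least $2/9$ unless
the extension splits. We give a bound in terms of how far it is from
splitting.

\begin{theo}
\label{t14}
Let $H$ be a normal subgroup of finite index in a group $G$, and let $n$ be
the minimum of $[G:KH]$ over all subgroups $K$ with $K\cap H=\{1\}$. Let
$A_0,A_1,A_2$ be sets of coset representatives for $H$. If $a_1\in A_1$ and
$a_2\in A_2$ are uniform and independent, then $a_1a_2\notin A_0$ with
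probability at least $\frac{n^2-1}{4n^2}$.
\end{theo}

This exceeds $2/9$ for all $n\ge4$, and is best possible for every odd $n$.
For $n=2$ the bound of \cite{DSS} is better.

The proofs for a prime base rest on a theorem of Pollard \cite{Po}, which
requires the differences between digits to be coprime to the modulus. This
fails in every composite base. Versions of Pollard's theorem for all abelian
groups appear in \cite{GR,HS,GW}, and a non-abelian version for products
with at least two representations in \cite{DI}. In particular, Hamidoune and
Serra \cite{HS} obtain an error term $|K|^2/4$ for a suitable subgroup $K$.
Our substitute, Theorem \ref{t31}, has the same error term. It holds in every
group, and it shows that any prescribed one of the three sets involved is
concentrated on a coset of $K$, which is what a digit set cannot be. Its
proof combines Kemperman's transform \cite{Ke1} with the union and
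intersection argument of Hamidoune's isoperimetric method \cite{Ha}. Related
arguments are used for compact connected groups, see \cite{CI}.

Section 2 records how digit sets meet cosets, and Section 3 contains the
substitute for Pollard's theorem. Theorems \ref{t12}, \ref{t13} and
\ref{t14} are proved in Sections 4, 5 and 6, respectively.

\section{Digits and subgroups}

Let $H$ be a normal subgroup of finite index $b$ in a group $G$. Digit sets
are the sets of coset representatives in the case $G=\Z_{b^2}$, $H=bG$. By a
coset we mean a left or a right coset. Every left coset of a subgroup is a
right coset of a conjugate subgroup.

\begin{lemma}
\label{l21}
Let $A$ be a set of coset representatives for $H$, and let $W$ be a coset of
a finite subgroup $K$. If $K\cap H$ is nontrivial then $|A\cap W|\le|K|/2$,
and if $KH\ne G$ then $|A\cap W|\le b/2$. For $G=\Z_{b^2}$ and $H=bG$, both
conditions hold for every subgroup $K$ other than $\{0\}$ and $G$.
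\end{lemma}

\begin{pf}
The set $W$ meets exactly $|K|/|K\cap H|=b/[G:KH]$ cosets of $H$, and each of
them contains one element of $A$. In $\Z_{b^2}$, the subgroup $H$ contains
every subgroup of prime order and lies in every subgroup of prime index.
\end{pf}

In particular, a digit set $A$ contains no coset of a nonzero subgroup. For
$d\neq0$ it therefore splits into $|A\setminus(A+d)|$ maximal arithmetic
progressions of difference $d$. If there is just one, then $d$ is a unit,
since $A$ meets every class modulo $b$. This gives the following.

\begin{lemma}
\label{l22}
If a digit set $A$ satisfies $|A\setminus(A+d)|=1$, then $d$ is a unit and
$A$ is an arithmetic progression of difference $d$.
\end{lemma}

\section{Counting products}

Let $G$ be any group and fix a finite set $Z\subset G$. For finite
$X,Y\subset G$, let $e=e(X,Y)$ be the number of pairs in $X\times Y$ whose
product lies in $Z$. Write $x,y,z$ for the sizes of $X,Y,Z$, and put
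$$
\sigma_1=x+y-z,\quad \sigma_2=x-y+z,\quad \sigma_3=-x+y+z,\quad
\sigma_4=2|G|-x-y-z,
$$
where $\sigma_4=\infty$ if $G$ is infinite. Call $(X,Y)$ {\em admissible} if
all four numbers are nonnegative. The {\em excess} $D=D(X,Y)$ is given by any
of the equal expressions
\begin{equation}
\label{e1}
\begin{split}
D&=e-xy+\frac{\sigma_1^2}4=e-xz+\frac{\sigma_2^2}4=e-yz+\frac{\sigma_3^2}4\\
&=e-\frac{z(x+y)}2+\frac{z^2+(x-y)^2}4 .
\end{split}
\end{equation}
If $G$ is finite, replacing $X$ and $Y$ by their complements adds
$z(|G|-x-y)$ to $e$. It therefore preserves $D$, and it interchanges
$\sigma_1$ with $\sigma_4$ and $\sigma_2$ with $\sigma_3$. As
$e\le\min\{xy,xz,yz\}$, every pair, admissible or not, satisfies
\begin{equation}
\label{e2}
D\le\sigma_i^2/4\qquad(1\le i\le4).
\end{equation}

\begin{theo}
\label{t31}
Let $(X,Y)$ be admissible with $D(X,Y)>0$. Then there are a finite subgroup
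$K\ne G$ with $D(X,Y)\le|K|^2/4$ and a coset $W$ of $K$ such that either

(i) $|Z\cap W|>|K|/2$, or

(ii) $|Z\cap W|>z/2$ and $|K|\cdot|Z\setminus W|<z^2/4$.
\end{theo}

For admissible pairs $4D$ is an integer, and it is at most $z^2$ by
(\ref{e2}), since $\sigma_2+\sigma_3=2z$. Thus $D$ has a maximum $D^*$ over
these pairs. Assume that $D^*>0$, and call an admissible pair {\em optimal} if
$D=D^*$, $x\le y$ and $x+y\le|G|$. For an optimal pair,
$$
0<\sigma_1\le\sigma_4,\qquad 0<\sigma_2\le\sigma_3,\qquad
\sigma_1+\sigma_2=2x .
$$

\begin{lemma}
\label{l32}
Let $(X,Y)$ be optimal, let $g\in G$, and put $u=|X\setminus Xg|$ and
$v=|Y\setminus g^{-1}Y|$. If $2v\le\max\{\sigma_1,\sigma_2\}$, then $u=v$ and
there is an optimal pair whose first set is $X\cap Xg$.
\end{lemma}

\begin{pf}
Put $X'=Xg$ and $Y'=g^{-1}Y$, so that $e(X',Y')=e(X,Y)$. We form two new
pairs.

If $2v\le\sigma_1$, take $(X\cap X',Y\cap Y')$ and $(X\cup X',Y\cup Y')$.
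Together they cover each element of $G\times G$ at least as often as
$X\times Y$ and $X'\times Y'$ do, so their values of $e$ add up to at least
$2e(X,Y)$. The last expression in (\ref{e1}) shows that their excesses
satisfy
\begin{equation}
\label{e3}
D_1+D_2\ge2D^*+(u-v)^2/2 .
\end{equation}
Here $\sigma_1$ and $\sigma_4$, which are at least $2v$, change by
$\pm(u+v)$, while $\sigma_2$ and $\sigma_3$ change by $\pm(u-v)$.

Otherwise $2v\le\sigma_2$, and we take $(X\cap X',Y\cup Y')$ and
$(X\cup X',Y\cap Y')$. These cover each element of $G\times G$ at most as
often as $X\times Y$ and $X'\times Y'$ do. Since $xy-e$ counts the pairs with
product outside $Z$, the first expression in (\ref{e1}) gives (\ref{e3})
again. This time $\sigma_2$ and $\sigma_3$, which are at least $2v$, change by
$\pm(u+v)$, while $\sigma_1$ and $\sigma_4$ change by $\pm(u-v)$.

In both cases all the new values $\sigma_i$ are at least $-|u-v|$. So each new
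pair either is admissible and has excess at most $D^*$, or has excess at most
$(u-v)^2/4$ by (\ref{e2}). If $u\ne v$, both excesses are smaller than
$D^*+(u-v)^2/4$, contradicting (\ref{e3}). Hence $u=v$, both new pairs are
admissible, and both have excess $D^*$. The first has sizes $x-u$ and
$y\pm u$, so it is optimal.
\end{pf}

\begin{lemma}
\label{l33}
Let $(X,Y)$ be optimal, and let $K=\{g: Xg=X,\ gY=Y\}$.

(a) If $X$ is a single left coset of $K$, then $K\ne G$, $D^*\le|K|^2/4$, and
(i) or (ii) holds for a coset $W$ of a conjugate of $K$.

(b) Otherwise there is an optimal pair whose first set has size strictly
between $\frac12\min\{\sigma_1,\sigma_2\}$ and $x$.
\end{lemma}

\begin{pf}
(a) Let $X=aK$. Then $|K|=x\le|G|/2$, and (\ref{e2}) with
$\sigma_1+\sigma_2=2|K|$ gives $D^*\le|K|^2/4$. The set $U=aY$ is a union of
right cosets of $aKa^{-1}$, and $e=|K|\cdot|U\cap Z|$. Therefore
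$$
0<D^*=\sigma_1^2/4-|K|\cdot|U\setminus Z|,
$$
and since $\sigma_1\le2|K|$ we get $|U\setminus Z|<|K|$. If $U$ contains at
least two cosets, one of them satisfies (i). If it is a single coset, then
$\sigma_2=z\le2|K|$, and by (\ref{e1})
$$
0<D^*=z^2/4-|K|\cdot|Z\setminus U|.
$$
Thus $W=U$ satisfies (ii).

(b) The function $f(a)=|aY\setminus Z|$ is constant on left cosets of $K$, and
its sum over $X$ is $xy-e<\sigma_1^2/4$. Choose $a,a'\in X$ from the two
cosets in $X$ on which $f$ is smallest. Then $f(a)+f(a')<\sigma_1^2/(2x)$. For
$g=a'^{-1}a\notin K$ we have
\begin{align*}
v=|aY\setminus a'Y|&\le|aY\setminus Z|+|Z\setminus a'Y|=f(a)+f(a')+z-y\\
&<\frac{\sigma_1^2}{\sigma_1+\sigma_2}+\frac{\sigma_2-\sigma_1}2
=\frac{\sigma_1^2+\sigma_2^2}{2(\sigma_1+\sigma_2)}
\le\frac{\max\{\sigma_1,\sigma_2\}}2 .
\end{align*}
Lemma \ref{l32} gives $u=v$ and an optimal pair whose first set has size
$x-v>\frac12\min\{\sigma_1,\sigma_2\}$. Finally $v>0$, as $u=v=0$ would mean
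that $g\in K$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t31}]
Take an admissible pair of excess $D^*$. Passing to complements if necessary,
we may assume that $x+y\le|G|$. Replacing $(X,Y,Z)$ by
$(Y^{-1},X^{-1},Z^{-1})$ if necessary, which does not affect the conclusion,
we may assume that $x\le y$. So optimal pairs exist. One with $x$ minimal
falls under part (a) of Lemma \ref{l33}.
\end{pf}

By Lemma \ref{l21}, if $Z$ is a digit set then only $K=\{0\}$ can occur in
Theorem \ref{t31}.

\begin{coro}
\label{c34}
If $Z\subset\Z_{b^2}$ is a digit set, then $D(X,Y)\le1/4$ for every admissible
pair $(X,Y)$.
\end{coro}

\section{Adding two numbers}

\begin{prop}
\label{p41}
For any digit sets $A_0,A_1,A_2$, at least $\lfloor b^2/4\rfloor$ pairs
$(a_1,a_2)\in A_1\times A_2$ satisfy $a_1+a_2\notin A_0$. If equality holds,
the three sets are arithmetic progressions with a common difference.
\end{prop}

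For the case of equality we use the following combination of Kneser's theorem
\cite{Kn} and Theorem 2.1 of Kemperman \cite{Ke2}.

\begin{theo}[Kneser, Kemperman]
\label{t42}
Let $U,V$ be finite subsets of an abelian group with $|U|,|V|\ge2$, and
suppose that $S=U+V$ satisfies $|S|\le|U|+|V|-1$. Then either $S$ is an
arithmetic progression of size $|U|+|V|-1$, or there is a nonzero subgroup $F$
such that $S$ consists of one or more cosets of $F$ and a possibly empty subset
of one further coset.
\end{theo}

\begin{pf}[Proof of Proposition \ref{p41}]
Take $Z=A_0$. The pair $(A_1,A_2)$ is admissible, and the number of carries is
$b^2/4-D(A_1,A_2)$. By Corollary \ref{c34} this integer is at least
$(b^2-1)/4$, and hence at least $\lfloor b^2/4\rfloor$. Suppose now that
equality holds.

\vspace{0.2cm}\noindent
{\em Odd $b$.} Here $D^*=1/4$ and $(A_1,A_2)$ is optimal. Among the optimal
pairs $(X,Y)$ with $x\ge2$ choose one with $x$ minimal, so that $x\le b$. Part
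(a) of Lemma \ref{l33} would give (i) or (ii) for a nonzero proper subgroup,
contrary to Lemma \ref{l21}. So part (b) applies, and by minimality the new
first set has size $1$. Hence $\sigma_1=1$ or $\sigma_2=1$.

If $\sigma_1=1$, then $e=xy$ by (\ref{e1}), so $X+Y\subset A_0$, where
$|A_0|=x+y-1$. As $A_0$ contains no coset of a nonzero subgroup, Theorem
\ref{t42} shows that $A_0=X+Y$ is a progression.

If $\sigma_2=1$, then $e=xb$, so $S=A_0-X$ is contained in $Y$, and
$|S|\le x+b-1<2b$. Note that $S$ meets every class modulo $b$. Suppose that
the second alternative of Theorem \ref{t42} holds. Then $F$ is nonzero and
proper, so $|F\cap H|\ge3$ and $F+H$ has index at least $3$, where
$H=b\Z_{b^2}$. The partial coset meets at most $b/3$ classes modulo $b$, and
every other class contains at least three elements of $S$. This gives
$|S|\ge2b$, a contradiction. Thus $S$ is a progression. Its difference is a
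unit, and after a dilation we may take it to be $1$. Each of $A_0$ and $-X$
lies in a translate of $S$, so they lift to sets of integers whose sumset lies
in an interval of $4b-3\le b^2$ integers. This sumset has $|S|\le x+b-1$
elements. Two sets of at least two integers with so small a sumset are
progressions, and so $A_0$ is a progression in this case too.

Let $d$ be the difference of $A_0$. With respect to $Z=A_2$, the pair
$(-A_1,A_0)$ is optimal. Apply Lemma \ref{l32} to it with $g=d$. Since
$v=1\le b/2$, we get $u=1$, and by Lemma \ref{l22} the set $A_1$ is a
progression of difference $d$. By symmetry so is $A_2$.

\vspace{0.2cm}\noindent
{\em Even $b$.} Every digit set in $\Z_4$ is an interval, so let $b=2m$ with
$m\ge2$. Split each $A_i$ into $m$ pairs according to residues modulo $m$ (a
similar splitting is used in \cite{Mo}). The difference $\delta$ of a pair is
congruent to $m$ modulo $b$, and so $2\delta\ne0$. Consider pairs
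$\{a,a+\delta\}\subset A_1$ and $\{a',a'+\delta'\}\subset A_2$. The sums
$a+a'$ and $a+a'+\delta+\delta'$ are congruent modulo $b$, so one of them is
outside $A_0$ unless $\delta'=-\delta$. Likewise one of $a+a'+\delta$ and
$a+a'+\delta'$ is outside $A_0$ unless $\delta'=\delta$. Thus each of the
$m^2$ choices of two pairs gives at least one carry, and at least two if
$\delta'\ne\pm\delta$.

There are only $m^2$ carries in all. Hence there is a single $\delta$ with
$A_i=B_i+\{0,\delta\}$ for $i=1,2$, where $B_i$ has one element in each class
modulo $m$. Moreover, for $a\in B_1$ and $a'\in B_2$, the set $A_0$ contains
$a+a'+\delta$ and exactly one of $a+a'$ and $a+a'+2\delta$. So
$A_0=B_0+\{0,\delta\}$ as well, and
$$
a+a'+\epsilon(a,a')\delta\in B_0\qquad\mbox{for some }\epsilon(a,a')\in\{0,1\}.
$$
For fixed $a$ these elements run over $B_0$ as $a'$ runs over $B_2$. Summing
them, we find that $ma+t(a)\delta$ does not depend on $a$, where
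$t(a)=\sum_{a'}\epsilon(a,a')$ is an integer in $[0,m]$. As $m$ divides
$\delta$, reduction modulo $m^2$ shows that the $m$ numbers $t(a)$ are
distinct modulo $m$. They therefore include $0$ and $1$, or $m$ and $m-1$. In
either case one translate of $A_2$ equals $A_0$, and another has exactly one
element outside $A_0$. By Lemma \ref{l22}, $A_0$ is a progression. The set
$A_2$ is a translate of it, and by symmetry so is $A_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t12}]
It remains to decide which progressions attain the bound. After a dilation let
$A_i=c_i+\{0,\ldots,b-1\}$. An element at cyclic distance $\rho$ from
$c_1+c_2+b-1$ has $\max\{b-\rho,0\}$ representations in $A_1+A_2$. The sum of
these numbers over $A_0$ is largest, and equal to $b^2-\lfloor b^2/4\rfloor$,
exactly when $c_0-c_1-c_2$ is $(b-1)/2$ rounded up or down. This proves
Theorem \ref{t13} for $k=2$. When the three sets coincide, the condition says
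that they are the balanced digits or their negatives.
\end{pf}

\section{Adding more numbers}

Put $q=b^2$ and $I=\{0,\ldots,b-1\}\subset\Z_q$. We first show that Pollard's
inequality holds for a digit set and an arbitrary second set.

\begin{theo}
\label{t51}
Let $A$ be a digit set, let $X\subset\Z_q$ have size $x$, and put
$r=1_X*1_A$. Then for every integer $1\le t\le\min\{x,b\}$,
$$
\sum_{w\in\Z_q}\min\{t,r(w)\}\ge t\cdot\min\{q,x+b-t\}.
$$
\end{theo}

\begin{pf}
Since $r\ge x+b-q$ everywhere, we may assume that $x+b-t<q$. Let $Z=A$ and
$Y=\{w:r(w)>t\}$, and consider the pair $(-X,Y)$, for which
$e=\sum_{w\in Y}r(w)$. The left-hand side is $ty+xb-e$. By (\ref{e1}),
$$
ty+xb-e-t(x+b-t)=(2t-\sigma_2)^2/4-D,
$$
and we must show that this integer is nonnegative. If the pair is admissible,
this follows from Corollary \ref{c34}. Otherwise some $\sigma_i$ is negative,
and by (\ref{e2}) it suffices to check that $|2t-\sigma_2|\ge-\sigma_i$. This is
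clear for $i=2$. For $i=1,3,4$ it follows from
$$
\sigma_1+\sigma_2=2x\ge2t,\quad \sigma_2+\sigma_3=2b\ge2t,\quad
\sigma_4-\sigma_2=2(q-x-b)>-2t,
$$
respectively.
\end{pf}

The passage from this inequality to more summands follows the pattern of
\cite{Po} and \cite{Le}. For a function $f\ge0$ on $\Z_q$, let $S_j(f)$ be the
sum of its $j$ largest values. Write $f\prec g$ if $S_j(f)\le S_j(g)$ for all
$j$, with equality for $j=q$. We use two standard facts (see \cite{MOA}).
First, $f\prec g$ if and only if $f$ is a convex combination of rearrangements
of $g$. Second, for functions with the same sum, $f\prec g$ if and only if
$\sum_w\min\{t,f(w)\}\ge\sum_w\min\{t,g(w)\}$ for all $t\ge0$, and for
integer-valued functions it suffices to consider integers $t$.

If $J$ is an interval of length $x$ and $1\le i\le\min\{x,b\}$, the set on which
$1_J*1_I\ge i$ is all of $\Z_q$ for $i\le x+b-q$. Otherwise it is an interval of
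length $x+b+1-2i$, centered at the sum of the centers of $J$ and $I$. Summing
over $i\le t$ shows that intervals give equality in Theorem \ref{t51}.
Consequently
\begin{equation}
\label{e4}
1_X*1_A\prec1_J*1_I\qquad\mbox{whenever }|X|=|J|\mbox{ and $A$ is a digit set.}
\end{equation}

Let $g_m$ be the convolution of $m$ copies of $1_I$. It is a function of the
cyclic distance from its center $m(b-1)/2$. For $m\ge2$ this function is
strictly decreasing as long as it is positive, and vanishes afterwards. Indeed,
this is clear for $m=2$. Passing from distance $\rho$ to distance
$\rho+1\le q/2$ changes $g_{m+1}$ by the value of $g_m$ at distance
$\min\{\rho+\frac{b+1}2,\,q-\rho-\frac{b+1}2\}$ minus its value at the smaller
distance $|\rho-\frac{b-1}2|$. The latter value is positive if $g_{m+1}$ is
positive at distance $\rho$, and the claim follows by induction.

\begin{coro}
\label{c52}
Any digit sets $A_1,\ldots,A_m$ satisfy $1_{A_1}*\cdots*1_{A_m}\prec g_m$.
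\end{coro}

\begin{pf}
The case $m=1$ is trivial. By induction and the convexity of $S_j$, it suffices
to prove that $f*1_A\prec g_{m+1}$ when $f$ is a rearrangement of $g_m$ and $A$
is a digit set. Write $g_m=\sum_i\lambda_i1_{J_i}$ with $\lambda_i>0$ and
concentric intervals $J_i$, one of which may be $\Z_q$. Then
$f=\sum_i\lambda_i1_{X_i}$ with $|X_i|=|J_i|$, and by (\ref{e4})
$$
S_j(f*1_A)\le\sum_i\lambda_iS_j(1_{X_i}*1_A)
\le\sum_i\lambda_iS_j(1_{J_i}*1_I)=S_j(g_{m+1}).
$$
The last equality holds because the functions $1_{J_i}*1_I$ are all
non-increasing in the distance from the same point.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t13}]
The number in question is $(1_{A_1}*\cdots*1_{A_k}*1_{-A_0})(0)$, which by
Corollary \ref{c52} is at most $M=\max g_{k+1}$. If $A_i=c_i+I$ for all $i$, it
equals $g_{k+1}(c_0+b-1-c_1-\cdots-c_k)$. This is $M$ exactly when
$c_0-c_1-\cdots-c_k$ is $(k-1)(b-1)/2$ rounded up or down. Dilation by a unit
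does not change the count. It thus remains to show that if the count is $M$,
then the sets are progressions with a common difference. For $k=2$ this is
Proposition \ref{p41}, so let $k\ge3$.

Let $B,B'$ be any two of $A_1,\ldots,A_k,-A_0$, put $f=1_B*1_{B'}$, and let $h$
be the convolution of the remaining $k-1$ indicator functions. Let
$\gamma_1\ge\cdots\ge\gamma_q$ be the values of $g_{k-1}$, and $\gamma_{q+1}=0$.
Since $h\prec g_{k-1}$ and $f\prec g_2$,
$$
M=(f*h)(0)\le\sum_{j=1}^q(\gamma_j-\gamma_{j+1})S_j(f)
\le\sum_{j=1}^q(\gamma_j-\gamma_{j+1})S_j(g_2)=M .
$$
The last sum is the value of $g_2*g_{k-1}$ at a point nearest to its center,
which explains the final equality.

As $k-1\ge2$, we have $\gamma_j>\gamma_{j+1}$ for $j=3$ if the center of
$g_{k-1}$ is an integer, and for $j=2$ otherwise. For this $j$ we get
$S_j(f)=S_j(g_2)$. The three largest values of $g_2$ are $b,b-1,b-1$, and
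$f\prec g_2$, so there are $w,w'$ with $f(w)=b$ and $f(w')=b-1$. Thus $B'=w-B$
and $|B\cap(B+w'-w)|=b-1$. By Lemma \ref{l22}, $B$ is a progression, and $B'$
is a progression with the same difference. Fixing $B$ and varying $B'$
completes the proof.
\end{pf}

\section{Other groups}

In a general group, Theorem \ref{t31} may return a large subgroup with a coset
containing almost all of the representatives. We deal with this by moving the
problem into that subgroup.

\begin{pf}[Proof of Theorem \ref{t14}]
We may assume that $H\ne\{1\}$, since otherwise $n=1$. Put $b=[G:H]$ and
$\kappa=b/n$, so that $\kappa$ is the largest order of a subgroup meeting $H$
trivially. Write $(X,Y,Z)=(A_1,A_2,A_0)$. The pair $(X,Y)$ is admissible, and
the number of carries is $b^2/4-D$, where $D=e-3b^2/4$. Suppose, for a
contradiction, that $D>\kappa^2/4$.

\vspace{0.2cm}\noindent
{\em Claim. Let $G'$ be a subgroup of $G$ and let $Z'\subset Z\cap G'$ have size
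$z'\ge3b/4$. Suppose that some pair that is admissible in $G'$ with respect to
$Z'$ has excess greater than $\kappa^2/4$. Then $G'$ has a finite proper subgroup
$K$ with $K\cap H\neq\{1\}$ and $KH=G$, and a coset $W$ of $K$ with
$|Z'\setminus W|<b^2/(4|K|)$.}
\vspace{0.2cm}

Indeed, the subgroup $K$ given by Theorem \ref{t31} has order greater than
$\kappa$, so it meets $H$ nontrivially. By Lemma \ref{l21}, (i) fails. So (ii)
holds, and $|K|\ge2|Z'\cap W|>z'$. Hence $|Z'\setminus W|<z'/4$ and
$|Z'\cap W|>9b/16$, and Lemma \ref{l21} gives $KH=G$. This proves the claim.

Call a coset $W$ of a finite subgroup $L$ {\em heavy} if $L\cap H\ne\{1\}$,
$LH=G$ and $|Z\setminus W|<b^2/(2|L|)$. By the claim with $G'=G$, heavy cosets
exist. Choose one of minimum size. We may regard it as a right coset $Lw$, and
after multiplying $Y$ and $Z$ on the right by $w^{-1}$ we may assume that it is
$L$ itself. As $|L|\ge2b$, the number $s=|Z\setminus L|$ is less than $b/4$.

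Since $LH=G$, the right cosets of $L$ have representatives $h_i\in H$. Put
$X_i=X\cap Lh_i$ and $Y_i=Y\cap h_i^{-1}L$. A product of elements of $X_i$ and
$Y_j$ lies in $L$ if and only if $i=j$. Let $m_i=|X_i|+|Y_i|$, let $m_1$ be the
largest of these numbers, and put $\omega=2b-m_1$. A representation of an element
outside $L$ as a product in $XY$ uses an element of $X\setminus X_1$ or of
$Y\setminus Y_1$, so there are at most $\min\{\omega,b\}$ such representations.
Therefore
$$
\frac{3b^2}4<e\le\frac14\sum_im_i^2+\frac b4\min\{\omega,b\}.
$$
If $\omega\ge b$, then $\sum_i m_i^2\le2bm_1\le2b^2$, which is impossible. If
$b/2\le\omega<b$, the right-hand side is at most
$$
\frac{(2b-\omega)^2+\omega^2+b\omega}4
=\frac{3b^2+(2\omega-b)(\omega-b)}4\le\frac{3b^2}4,
$$
which is again impossible. Hence $\omega<b/2$, and at least $e-sb/2$ pairs in
$X\times Y$ have their product in $Z'=Z\cap L$.

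Now let $X'=\bigcup_iX_ih_i^{-1}$ and $Y'=\bigcup_ih_iY_i$. These are subsets of
$L$. Each has $b$ elements, because no element has changed its coset of $H$.
Products of elements of $X_i$ and $Y_i$ are unchanged. Thus $(X',Y')$ is
admissible in $L$ with respect to $Z'$, and its excess is at least
$$
e-\frac{sb}2-b^2+\frac{(b+s)^2}4\ge D>\frac{\kappa^2}4 .
$$
Apply the claim with $G'=L$. It gives a coset $W$ of a proper subgroup $K$ of
$L$, and as $|L|\ge2|K|$,
$$
|Z\setminus W|\le s+|Z'\setminus W|<\frac{b^2}{2|L|}+\frac{b^2}{4|K|}
\le\frac{b^2}{2|K|}.
$$
So $W$ is heavy and smaller than $L$, a contradiction.
\end{pf}

For odd $n$ and any $\kappa$, equality holds for $G=\Z_{n^2}\times\Z_\kappa$ and
$H=n\Z_{n^2}\times\{0\}$, taking as representatives the balanced digits in base
$n$ times $\Z_\kappa$.
\vspace{0.2cm}

\noindent
{\bf Remarks:}
\begin{itemize}
\item
The problem for two summands is now settled in all finite cyclic groups. If
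$G=\Z_q$ and $H=bG$ with $b\mid q$, then $n$ is the largest divisor of $b$ all of
whose prime factors divide $q/b$, and the minimum probability of a carry is
exactly $\lfloor n^2/4\rfloor/n^2$. For odd $n$ the lower bound is Theorem
\ref{t14}. For even $n$ it follows from the splitting into pairs in Section 4,
which only needs $b$ and $q/b$ to be even. It is attained by the preimage of the
balanced digits in base $n$ under the map $\Z_q\to\Z_{qn/b}$. For general groups
we have not determined the best bound when $n$ is even.

\item
For even $b$ and $k\ge3$, the maximum in Theorem \ref{t13} need not be attainable
with all the sets equal. For $b=2$ and $k=5$ it is $20$, while every single digit
set gives $12$. We have not determined the best single digit set in general for
such $b$ and $k$.

\item
Balanced digits are not optimal for $(b\Z)^2\subset\Z^2$ when $b$ is large,
contrary to a conjecture in \cite{DSS} and \cite{Sh}. The hexagon
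$P=\{(s,t):|s|,|t|,|s+t|\le1\}$ has area $3$, and a linear image $P'$ of it tiles
the plane by $\Z^2$. The integer points of $bP'$, with a suitable choice on the
boundary, are coset representatives for $(b\Z)^2$. On the triangle $s,t\ge0$,
$s+t\le1$, the area of $P\cap(P+(s,t))$ is $3-2s-2t+st$, with mean $7/4$. By
symmetry, the probability of no carry tends to $7/12$ as $b\to\infty$, whereas
for the square it tends to $9/16$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Minimizing the number of carries in addition,
SIAM J. Discrete Math. 27 (2013), 562--566.

\bibitem{CI} M. Christ and M. Iliopoulou, Inequalities of Riesz-Sobolev type for
compact connected Abelian groups, arXiv:1808.08368.

\bibitem{DSS} P. Diaconis, X. Shao and K. Soundararajan, Carries, group theory,
and additive combinatorics, Amer. Math. Monthly 121 (2014), 674--688.

\bibitem{DI} W. Dicks and S. V. Ivanov, On the intersection of free subgroups in
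free products of groups, arXiv:math/0702363.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups,
Israel J. Math. 147 (2005), 157--188.

\bibitem{GW} D. J. Grynkiewicz and R. Wang, Pollard's theorem in general abelian
groups, arXiv:2601.17922.

\bibitem{Ha} Y. O. Hamidoune, Some additive applications of the isoperimetric
approach, arXiv:0706.0635.

\bibitem{HS} Y. O. Hamidoune and O. Serra, A note on Pollard's theorem,
arXiv:0804.2593.

\bibitem{Ke1} J. H. B. Kemperman, On complexes in a semigroup,
Indag. Math. 18 (1956), 247--254.

\bibitem{Ke2} J. H. B. Kemperman, On small sumsets in an abelian group,
Acta Math. 103 (1960), 63--88.

\bibitem{Kn} M. Kneser, Ein Satz \"uber abelsche Gruppen mit Anwendungen auf die
Geometrie der Zahlen, Math. Z. 61 (1955), 429--434.

\bibitem{Le} V. F. Lev, Linear equations over $\mathbb{F}_p$ and moments of
exponential sums, Duke Math. J. 107 (2001), 239--263.

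\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, Inequalities: Theory of
Majorization and Its Applications, 2nd ed., Springer, 2011.

\bibitem{Mo} F. Monopoli, Minimizing the frequency of carries in modular
addition, arXiv:1511.02404.

\bibitem{Po} J. M. Pollard, Addition properties of residue classes,
J. London Math. Soc. (2) 11 (1975), 147--152.

\bibitem{Sh} X. Shao, Large values of the additive energy in $\mathbb{R}^d$ and
$\mathbb{Z}^d$, arXiv:1308.2247.

\end{thebibliography}

\end{document}
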